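# A short proof of Waldorf's characterization of transgressive loop group extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waldorf showed that a central extension of the loop group of a connected Lie group is transgressive if and only if it can be made a thin fusion extension. We give a short, direct proof that does not use the transgression–regression equivalence. A rescaling argument assigns to each thin fusion extension an invariant bilinear form, and this form determines the extension. Waldorf's theorem also includes a classification. As printed, it is false for some non-compact groups, such as $\mathbb R$. We prove it for exactly the groups for which it holds, including all compact and all semisimple groups, and prove a corrected version for all connected groups.

## 1. Introduction

Let $G$ be a connected finite-dimensional Lie group and $LG=C^\infty(S^1,G)$. A multiplicative bundle gerbe with connection over $G$ transgresses to a central extension of $LG$ by $U(1)$. Extensions isomorphic to one of these are called *transgressive*. We consider three groups of isomorphism classes under tensor product:

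- $M^\nabla(G)$: multiplicative bundle gerbes with connection;
- $M(G)$: multiplicative bundle gerbes that admit a connection;
- $E(G)$: thin fusion extensions of $LG$, defined in §2.

Waldorf's Theorem A [W17] makes three assertions.

- **(A1)** A central extension is transgressive if and only if it admits the structure of a thin fusion extension.
- **(A2)** Transgression is a group isomorphism $M(G)\to E(G)$.
- **(A3)** For compact $G$, both groups are isomorphic to $H^4(BG;\mathbb Z)$.

**Previous work.** To my knowledge the original proof is the only one. It rests on the equivalence between gerbes with connection and fusion bundles on loop space [W-II], and on results from [W-III] and [NW]. It lifts that equivalence to the multiplicative setting by tracing trivial bundles through both natural equivalences. Ludewig and Waldorf [LW] later simplified the construction of 2-groups from loop group extensions. Téllez-Domínguez [T] studied the gerbe side using invariant bilinear forms.

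**A necessary correction.** Assertion (A2) fails for $G=\mathbb R$. On the trivial multiplicative gerbe take the curving $0$, and give the multiplication bundle over $\mathbb R^2$ the connection $a\,x\,dy$, where $a\in\mathbb R$. The transgression is $U(1)\times L\mathbb R$ with group cocycle $\exp(2\pi i a\oint f\,dg)$. This group is abelian only for $a=0$, although the underlying multiplicative gerbe does not depend on $a$. So transgression is not well defined on $M(\mathbb R)$, contrary to [W17, Prop. 5.2.3].

To describe the obstruction, consider the smooth maps $c:G\to\mathfrak g^*$ with
$$c(gh)=c(g)+\mathrm{Ad}^*_g\,c(h),$$
and let $\dot c$ be the derivative at $1$. Let $N(G)$ be the vector space of the resulting quadratic forms $X\mapsto\langle\dot c(X),X\rangle$ on $\mathfrak g$.

**Theorem.** *Let $G$ be a connected Lie group.*

1. *The transgression of a multiplicative bundle gerbe with connection is a thin fusion extension, and every thin fusion extension is isomorphic to such a transgression. In particular, (A1) holds.*
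2. *Transgression induces an isomorphism $M^\nabla(G)/\Omega^2(G)\cong E(G)$, where 2-forms act by shifting the curving.*
3. *There is an exact sequence*
$$0\to N(G)\to E(G)\to M(G)\to 0$$
*in which the transgression of a gerbe is sent to its underlying multiplicative gerbe. Hence (A2) holds if and only if $N(G)=0$.*
4. *If $G$ is compact or semisimple, then $N(G)=0$. Assertion (A3) holds.*

**What is new.** The proof of the converse direction has three steps.

- A rescaling argument (§4) shows that the failure of the connection to be multiplicative comes from a 2-form on $G\times G$. This gives an invariant bilinear form, the *level* (§5).
- The level determines the extension (§6).
- Explicit formulas give a multiplicative gerbe of the same level (§7).

So we never have to compute the transgression of that gerbe, and no inverse functor or natural equivalence is needed. The forward direction (§3) reduces to trivial gerbes by Sard's theorem. From [W17], [W-II] and [W-III] we use only definitions. We also obtain the correction above, and find that two of Waldorf's axioms are redundant (Corollary 11).

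## 2. Definitions and standard facts

### Loops, paths and forms

Put $S^1=\mathbb R/\mathbb Z$. The *rank* of a smooth map $Z\to LX$ is the maximal rank of the associated map $Z\times S^1\to X$. A path in $LX$ is *thin* if it has rank at most $1$.

Let $PX$ be the space of smooth paths $[0,1]\to X$ that are constant near both ends. Let $PX^{[k]}$ be the space of $k$-tuples of paths with common initial point and common end point. The loop $\gamma_1\cup\gamma_2$ runs through $\gamma_1$ and then backwards through $\gamma_2$. Maps and forms on path spaces are understood through their pullbacks to smooth finite-dimensional families.

For forms on powers of a Lie group, subscripts denote pullbacks along projections and products. Put
$$\Delta\omega=\omega_1+\omega_2-\omega_{12},\qquad \Delta\rho=\rho_{1,2}+\rho_{12,3}-\rho_{2,3}-\rho_{1,23},$$
so that $\Delta\Delta=0$.

For a form $\omega$ on $X$, the formula $\int\omega(\dot\gamma,V_1,V_2,\dots)\,dz$ defines a form $T\omega$ on $LX$ and a form $T_P\omega$ on $PX$. Both operations commute with $\Delta$, and
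$$dT=-Td,\qquad dT_P+T_Pd=\mathrm{ev}_1^*-\mathrm{ev}_0^*,\qquad T\omega(\gamma_1\cup\gamma_2)=T_P\omega(\gamma_1)-T_P\omega(\gamma_2).\tag{1}$$
In the last identity the arguments indicate pullbacks to $PX^{[2]}$. If $\omega$ is a 2-form, then $T\omega$ vanishes along thin paths. The map $T$ is injective on 2-forms, since every tangent vector is a velocity of some loop.

We identify the Lie algebra of $U(1)$ with $\mathbb R$ by $x\mapsto e^{2\pi ix}$. The holonomy of a $U(1)$-bundle $Q$ with connection satisfies
$$\tfrac1{2\pi i}\,d\log\mathrm{hol}_Q=T(\mathrm{curv}\,Q).\tag{2}$$

### Thin fusion extensions

Let $\mathcal L$ be a central extension of $LG$ by $U(1)$ as a Fréchet Lie group. Write $\mathcal L(\gamma_1,\gamma_2)$ for its fibre over $\gamma_1\cup\gamma_2$. A *multiplicative fusion product* is a smooth associative bundle isomorphism over $PG^{[3]}$,
$$\mathcal L(\gamma_1,\gamma_2)\otimes\mathcal L(\gamma_2,\gamma_3)\to\mathcal L(\gamma_1,\gamma_3),\qquad p\otimes q\mapsto p*q,$$
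that satisfies the interchange law
$$(p*q)(p'*q')=(pp')*(qq').\tag{3}$$

For a connection $\nu$ on $\mathcal L$, the form $\Delta\nu$ descends to the *error form* $\varepsilon_\nu\in\Omega^1(L(G^2))$. It satisfies $\Delta\varepsilon_\nu=0$ and $d\varepsilon_\nu=\Delta\,\mathrm{curv}\,\nu$. Consider the following conditions.

- **(C1)** Fusion preserves $\nu$.
- **(C2)** Parallel transport along a thin path depends only on its end points. We call it $\Pi$; it is called $d$ in [W17].
- **(C3)** Two loops in $LG$ joined by a homotopy of rank at most $2$ have the same holonomy.
- **(C4)** $\Pi(pq)=\Pi(p)\Pi(q)$ along every thin path in $L(G^2)$.
- **(C5)** $R(p*q)=Rq*Rp$, where $R$ is the lift by $\Pi$ of rotation through half a turn.
- **(C6)** $\varepsilon_\nu(\gamma_1\cup\gamma_2)=\kappa(\gamma_2)-\kappa(\gamma_1)$ for a 1-form $\kappa$ on $P(G^2)$ that satisfies $\Delta\kappa=0$ and has zero integral along each retraction $t\mapsto\gamma(t\phi(\cdot))$. Here $\phi:[0,1]\to[0,1]$ is smooth, equal to $0$ near $0$ and to $1$ near $1$.

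Given (C2), condition (C4) says that products of horizontal lifts are horizontal along thin paths in $L(G^2)$. Equivalently, $\varepsilon_\nu$ vanishes along thin paths.

A *thin fusion extension* is a triple $(\mathcal L,*,\Pi)$ in which $\Pi$ comes from some connection satisfying (C1)–(C6). Isomorphisms are isomorphisms of central extensions that preserve $*$ and $\Pi$. This is the definition of [W17, §4]. The other requirements made there on $\Pi$ (smoothness, the cocycle identity, compatibility with fusion) follow at once from (C1) and the properties of parallel transport.

We call $\nu$ *admissible* if it satisfies (C1)–(C4).

### Gerbes

A bundle gerbe with connection over $X$ consists of a surjective submersion $Y\to X$, a $U(1)$-bundle $L$ with connection over $Y^{[2]}$ carrying an associative connection-preserving product, and a curving $B\in\Omega^2(Y)$ with $\mathrm{curv}\,L=B_2-B_1$.

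An isomorphism $\mathcal G\to\mathcal G'$ is an $L$–$L'$-bimodule. This means a $U(1)$-bundle over $Y\times_XY'$ with a connection of curvature $B'-B$, and with commuting connection-preserving actions of $L$ and $L'$. Composition is the balanced tensor product, and 2-isomorphisms are connection-preserving bimodule maps. We write $\mathcal I_B$ for the trivial gerbe with curving $B\in\Omega^2(X)$.

We use three standard facts [Br, MS, W07].

- **(G1)** If $H^3(X;\mathbb Z)=0$, every gerbe over $X$ is trivial. Any trivialization of the underlying gerbe of $\mathcal G$ admits a connection making it an isomorphism $\mathcal G\to\mathcal I_B$ for some $B$.
- **(G2)** Isomorphisms $\mathcal I_B\to\mathcal I_{B'}$ are bundles over $X$ with connection of curvature $B'-B$. Two 2-isomorphisms with the same source and target differ by a locally constant function.
- **(G3)** Gerbes whose curvature 3-form $dB$ vanishes are classified, naturally and additively, by $\mathrm{Hom}(H_2(X),U(1))$.

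A *multiplicative gerbe with connection* [CJMSW, W10] consists of a gerbe $\mathcal G$ with connection over $G$, a form $\rho\in\Omega^2(G^2)$ with $\Delta\rho=0$, an isomorphism
$$\mathcal M:\mathcal G_1\otimes\mathcal G_2\to\mathcal G_{12}\otimes\mathcal I_\rho,$$
and a 2-isomorphism
$$\alpha:\mathcal M_{12,3}\circ(\mathcal M_{1,2}\otimes\mathrm{id})\Rightarrow\mathcal M_{1,23}\circ(\mathrm{id}\otimes\mathcal M_{2,3})$$
satisfying the pentagon axiom. Omitting all connections, curvings and $\rho$ gives a *multiplicative gerbe*. For $\omega\in\Omega^2(G)$ we make $\mathcal I_\omega$ multiplicative with $\rho=\Delta\omega$ and trivial $\mathcal M$ and $\alpha$. Shifting the curving means tensoring with $\mathcal I_\omega$.

For (A3) alone we quote two results about gerbes, exactly as [W17] does.

- **(K)** For compact $G$, the group of isomorphism classes of multiplicative gerbes is $H^4(BG;\mathbb Z)$ [CJMSW, Prop. 5.2], and each of them admits a connection [W10, Prop. 2.8].

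We also use Cartan's theorem that $\pi_2(G)=0$.

## 3. Transgression gives thin fusion extensions

**Lemma 1.** *Let $f_j:Z_j\to X$ be finitely many smooth maps of rank at most $2$, from compact manifolds with boundary to a connected Lie group. Their images lie in a common open set $U$ with $H^3(U;\mathbb Z)=0$.*

*Proof.* Let $n=\dim X$, and let $S$ be the $(n-3)$-skeleton of a smooth triangulation of $X$. Its complement deformation retracts onto the dual 2-skeleton, so $H^3(X\setminus S;\mathbb Z)=0$.

For each open simplex $\sigma$ of $S$, the map $Z_j\times\sigma\to X$, $(z,s)\mapsto f_j(z)s^{-1}$, has rank less than $n$. By Sard's theorem some $g\in X$ lies in none of these countably many images. Take $U=X\setminus gS$. ∎

Generic translation is also used, for simply connected compact groups, in [W17, §2].

Let $\mathcal G$ be a gerbe with connection over a connected Lie group $X$. Its transgression $\mathcal L_{\mathcal G}$ [Br, W10, W-II] has as fibre over $\tau$ the set of 2-isomorphism classes of trivializations $\tau^*\mathcal G\to\mathcal I_0$. An element $w\in U(1)$ acts by composition with a bundle over $S^1$ of holonomy $w$. The opposite convention would dualize every extension and does not affect the theorem.

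Call an isomorphism $\mathcal S:\mathcal G|_U\to\mathcal I_B$ over an open set a *chart*. By Lemma 1 and (G1), any finitely many maps as in the lemma lie in one chart. A chart gives a section $s(\tau)=[\tau^*\mathcal S]$ over $LU$. The smooth structure, connection and fusion product of $\mathcal L_{\mathcal G}$ are determined by requiring that $s$ be smooth and
$$s^*\nu=TB,\qquad s(\gamma_1\cup\gamma_2)*s(\gamma_2\cup\gamma_3)=s(\gamma_1\cup\gamma_3).\tag{4}$$

These prescriptions are consistent. On an overlap, two charts differ by a bundle $Q$ of curvature $B'-B$, so $s'=s\cdot\mathrm{hol}_Q$. Now use (2) and the identity
$$\mathrm{hol}_Q(\gamma_1\cup\gamma_2)\,\mathrm{hol}_Q(\gamma_2\cup\gamma_3)=\mathrm{hol}_Q(\gamma_1\cup\gamma_3).$$
They also agree with the structures in [W17], which are natural and are given by (4) on trivial gerbes.

The construction commutes with pullbacks and tensor products. An isomorphism of gerbes carries charts to charts. It therefore induces a bundle isomorphism that preserves $\nu$ and $*$ and depends only on its 2-isomorphism class.

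Now let $\mathcal G$ be multiplicative. Then $\mathcal M$ induces a product on $\mathcal L_{\mathcal G}$ covering that of $LG$, and $\alpha$ makes it associative. Division is unique and smooth because the product is a bundle isomorphism. So $\mathcal L_{\mathcal G}$ is a central extension. Since $\mathcal M$ preserves fusion and connections after transgression, (3) holds and
$$\varepsilon_\nu=T\rho.\tag{5}$$

**Proposition 2.** *The connection on $\mathcal L_{\mathcal G}$ satisfies (C1)–(C6).*

*Proof.* (C1) follows from (4) and (1).

For (C2), put both thin paths in one chart. Since $TB$ vanishes along them, both transport $s$ to $s$.

For (C3), put the homotopy $h:[0,1]\times S^1\times S^1\to G$ in one chart. By Stokes' theorem the ratio of the two holonomies is $\exp(\pm2\pi i\int h^*dB)=1$.

For (C5), put the three paths in one chart. Both $R$ and $*$ preserve $s$.

(C4) follows from (5). For (C6) take $\kappa=-T_P\rho$, and note that $(t,z)\mapsto\gamma(t\phi(z))$ has rank at most $1$. ∎

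The gerbe $\mathcal I_\omega$ transgresses to the trivial extension with connection $T\omega$. Tensoring with it gives the following observation.

**Shifting.** Replacing $\nu$ by $\nu+T\omega$ preserves $\Pi$ and each of (C1)–(C6), and adds $T\Delta\omega$ to the error form.

## 4. The locality lemma

This is the main step. It is in the spirit of Barrett's reconstruction of connections from holonomy [Ba]. A related statement is deduced from the full transgression–regression equivalence in [W-II, Cor. D].

**Lemma 3.** *Let $K$ be a finite-dimensional Lie group and $\eta$ a 1-form on $LK$. Suppose that*

- *(a) $\eta(\gamma_1\cup\gamma_2)+\eta(\gamma_2\cup\gamma_3)=\eta(\gamma_1\cup\gamma_3)$ on $PK^{[3]}$;*
- *(b) $\eta$ vanishes along thin paths;*
- *(c) $\Phi^*d\eta=0$ for every $\Phi:\mathbb R^2\to LK$ of rank at most $2$.*

*Then $\eta=T\rho$ for a unique $\rho\in\Omega^2(K)$.*

*Proof.* By left translation, regard $\eta$ as a smooth function $F(\tau,V)$ on $LK\times L\mathfrak k$ that is linear in $V$. Let $J=[-\frac14,\frac14]\subset S^1$.

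*Step 1: $F(\tau\circ\varphi,V\circ\varphi)=F(\tau,V)$ for every smooth $\varphi:S^1\to S^1$ of degree one.*

Interpolate linearly between lifts to obtain maps $\varphi_t$ with $\varphi_0=\mathrm{id}$ and $\varphi_1=\varphi$. The map $\Phi(s,t)=(\tau\exp sV)\circ\varphi_t$ has rank at most $2$ and is thin for fixed $s$. By (b), $\Phi^*\eta=f(s,t)\,ds$. By (c), $f$ is independent of $t$. The claim is $f(0,1)=f(0,0)$.

*Step 2: if $V$ is supported in $J$ and $\tau=\tau'$ on $J$, then $F(\tau,V)=F(\tau',V)$.*

Choose $\varphi$ of degree one, constant near $0$ and $\frac12$, that maps $[0,\frac12]$ onto $J$ and $[\frac12,1]$ onto the complementary arc. Then
$$\tau\circ\varphi=\gamma_1\cup\gamma_2,\qquad\tau'\circ\varphi=\gamma_1\cup\gamma_3,\qquad V\circ\varphi=W\cup0.$$
Apply (a) to the curve $s\mapsto(\gamma_1\exp sW,\gamma_2,\gamma_3)$. The term $\eta(\gamma_2\cup\gamma_3)$ vanishes, and Step 1 gives the claim.

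*Step 3: rescaling.*

Fix smooth real functions $\chi$ and $\ell$ on $S^1$ such that $\chi$ is supported in $J$, $\int\chi=1$, and $\ell(z)=z$ on $J$. For $s\in S^1$ and $0<h\le1$, define $\chi_{s,h}$ by $\chi_{s,h}(s+hz)=\chi(z)$ for $z\in J$, and by zero elsewhere.

Apply Step 1 to a diffeomorphism equal to $z\mapsto s+hz$ on $J$, and then apply Step 2. This gives
$$F(\tau,\chi_{s,h}V)=F\big(\tau(s+h\ell),\ \chi\cdot V(s+h\ell)\big),$$
where $\tau(s+h\ell)$ is the loop $z\mapsto\tau(s+h\ell(z))$. Now $\int\chi_{s,h}\,ds$ is the constant function $h$, and $F(\tau,\cdot)$ is continuous and linear. Hence
$$h\,F(\tau,V)=\int_{S^1}F\big(\tau(s+h\ell),\ \chi\cdot V(s+h\ell)\big)\,ds.$$

Both sides are smooth in $h\in\mathbb R$, so their derivatives at $h=0$ agree. At $h=0$ the loop on the right is constant. The chain rule gives
$$F(\tau,V)=\int_{S^1}\Big(\beta_{\tau(s)}\big(\tau^{-1}\dot\tau(s),V(s)\big)+a_{\tau(s)}\big(\dot V(s)\big)\Big)\,ds,$$
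where, for $x\in K$ regarded as a constant loop and $u,v\in\mathfrak k$,
$$\beta_x(u,v)=\tfrac{d}{dh}\big|_{0}F(x\exp(h\ell u),\chi v),\qquad a_x(v)=F(x,\chi\ell v).$$
These are smooth in $x$ and linear in each of $u$ and $v$. Integrating the second term by parts, we obtain
$$\eta_\tau(V)=\int_{S^1}\rho(\dot\tau,V)\,ds$$
for a smooth field $\rho$ of bilinear forms on $TK$.

Finally, apply (b) to the path $t\mapsto\tau\circ(\mathrm{id}+tf)$. This gives $\int f\,\rho(\dot\tau,\dot\tau)=0$ for all real functions $f$ and all $\tau$. So $\rho$ is alternating. It is unique because $T$ is injective on 2-forms. ∎

**Corollary 4.** *If $\nu$ is admissible, then $\varepsilon_\nu=T\rho_\nu$ for a unique $\rho_\nu\in\Omega^2(G^2)$, and $\Delta\rho_\nu=0$. Two admissible connections on $(\mathcal L,*)$ with the same $\Pi$ differ by $T\omega$ for some $\omega\in\Omega^2(G)$.*

*Proof.* Let $\Phi:\mathbb R^2\to LG$ have rank at most $2$. By (C3), $\Phi^*\nu$ has trivial holonomy, so $\Phi^*\mathrm{curv}\,\nu=0$.

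Since $d\varepsilon_\nu=\Delta\,\mathrm{curv}\,\nu$, the form $\varepsilon_\nu$ satisfies (c). It satisfies (b) by (C4), and (a) by (C1) and (3). So Lemma 3 applies with $K=G^2$. Then $T\Delta\rho_\nu=\Delta\varepsilon_\nu=0$ gives $\Delta\rho_\nu=0$.

The difference of the two connections satisfies (a) by (C1), (b) because they have the same $\Pi$, and (c) by the first paragraph. ∎

## 5. The level

Let $\theta$ and $\bar\theta$ be the left and right Maurer–Cartan forms. For an Ad-invariant symmetric bilinear form $b$ on $\mathfrak g$, put
$$\rho_b(U,V)=b(\theta_1U,\bar\theta_2V)-b(\theta_1V,\bar\theta_2U),\qquad H_b(U,V,W)=b(\theta U,[\theta V,\theta W]).$$
These are forms on $G^2$ and $G$. The identity $\theta_{12}=\mathrm{Ad}_{g_2}^{-1}(\theta_1+\bar\theta_2)$ and the Maurer–Cartan equations give the Polyakov–Wiegmann identities
$$\Delta\rho_b=0,\qquad\Delta H_b=d\rho_b.\tag{6}$$

The next lemma and Lemma 10 are low-degree cases of a theorem of Bott [Bo]; see also [T, Lemma 2.6]. We prove them directly.

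**Lemma 5.**

1. *For any Fréchet Lie group $K$ and $k\ge2$, the map $\Delta$ is injective on $\Omega^k(K)$.*
2. *If $\rho\in\Omega^2(G^2)$ and $\Delta\rho=0$, then $\rho=\rho_b+\Delta\omega$ for some $\omega\in\Omega^2(G)$ and a unique invariant symmetric form $b$. It is given by $b(X,X)=\rho_{(1,1)}((X,0),(0,X))$.*

*Proof.* Part 1 follows from
$$(\Delta\omega)_{(g,1)}\big((v_1,0),\dots,(v_{k-1},0),(0,X)\big)=-\omega_g(v_1,\dots,v_{k-1},gX).\tag{7}$$

For part 2, define $\beta_g(u,w)=\rho_{(g,1)}((u,0),(0,g^{-1}w))$ on $T_gG$. By (7), after subtracting some $\Delta\omega$ we may assume that $\beta$ is symmetric.

Evaluate $\Delta\rho=0$ at $(g,h,1)$ on the vectors $(u,v,0)$ and $(0,0,h^{-1}w)$. This gives
$$\rho_{(g,h)}\big((u,v),(0,w)\big)=\beta_{gh}(uh+gv,gw)-\beta_h(v,w).\tag{8}$$
Next evaluate it at $(1,g,h)$ on $(ug^{-1},0,0)$ and $(0,u',0)$, and use (8). This gives
$$\rho_{(g,h)}\big((u,0),(u',0)\big)=\beta_{gh}(uh,u'h)-\beta_g(u,u').\tag{9}$$

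In (8) with $u=0$, and in (9), the left side is alternating and the right side is symmetric. So both sides vanish. Thus $\beta$ is bi-invariant, and $\rho$ has only a mixed component. Equation (8) with $v=0$ now says that $\rho=\rho_b$ for $b=\beta_1$. The formula for $b(X,X)$ follows from (7). ∎

We call $b$ the *level* of $\rho$, and identify it with its quadratic form. The level of a multiplicative gerbe with connection is that of its 2-form. The level of a thin fusion extension is that of $\rho_\nu$, which by Corollary 4 does not depend on the choice of $\nu$.

Levels are additive isomorphism invariants. By (5), **transgression preserves the level**. Any admissible connection can be shifted so that $\varepsilon_\nu=T\rho_b$; we then call it *normalized*.

## 6. Rigidity

**Proposition 6.** *Two extensions with multiplicative fusion products and normalized admissible connections of the same level are isomorphic, by a map preserving fusion and connections. In particular, the level is injective on $E(G)$.*

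The proof combines descent to $\pi_0(LG)$, as in [LW, §2.2], with the Eckmann–Hilton argument; compare [W17, §3.3].

*Proof.* Tensor one extension with the dual of the other. We obtain $(\mathcal L,*,\nu)$ with $\varepsilon_\nu=0$, and must trivialize it. Since $\Delta\,\mathrm{curv}\,\nu=0$, Lemma 5(1) shows that $\nu$ is flat.

Because $\pi_2(G)=0$, every class in $\pi_1(LG,1)=\pi_1(G)\times\pi_2(G)$ is represented by a loop of constant loops. Over constant loops, fusion is a connection-preserving isomorphism $\mathcal L\otimes\mathcal L\cong\mathcal L$. So the holonomy $w$ of such a loop satisfies $w^2=w$. Hence $\nu$ has trivial holonomy at $1$.

Because $\varepsilon_\nu=0$, pointwise products and inverses of horizontal paths are horizontal. The end points of horizontal paths starting at $1\in\mathcal L$ therefore form a normal subgroup $\mathcal N$. It maps onto the identity component of $LG$ and meets $U(1)$ trivially. So $A=\mathcal L/\mathcal N$ is a central extension of $\pi_0(LG)$ by $U(1)$, and the class $[p]\in A$ is constant along horizontal paths.

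We claim that
$$[p*q]=[p][q]=[q][p]\qquad\text{for }p\in\mathcal L(\gamma_1,\gamma_2),\ q\in\mathcal L(\gamma_2,\gamma_3).\tag{10}$$
Since $G$ is connected, there is a smooth path $\delta_t$ in $PG$ from $1$ to the pointwise inverse of $\gamma_2$. Transport $p$ and $q$ horizontally along $(\gamma_1\delta_t,\gamma_2\delta_t,\gamma_3\delta_t)$. By (C1) this changes no term of (10). So we may assume $\gamma_2=1$.

By (3), $1*1=1$. Associativity and cancellation then give $p*1=p$ and $1*q=q$. Using (3) twice,
$$pq=(p*1)(1*q)=p*q=(1*q)(p*1)=qp.$$
This proves (10).

Any two components of $LG$ contain loops of the form $\gamma_1\cup1$ and $1\cup\gamma_3$. So (10) shows that $A$ is abelian. Since $U(1)$ is divisible, the identity of $U(1)$ extends to a homomorphism $A\to U(1)$.

The composite homomorphism $r:\mathcal L\to A\to U(1)$ is $U(1)$-equivariant and constant along horizontal paths. It is smooth, because a flat connection has smooth local horizontal sections. By (10), $r(p*q)=r(p)r(q)$. Thus $r$ trivializes $\mathcal L$ together with its fusion product and connection. ∎

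The analogue for gerbes is needed only for the classification. It is a special case of the results of [W10], and the direct proof is short.

**Proposition 7.** *A multiplicative gerbe with connection of level $0$ is isomorphic to some $\mathcal I_\omega$.*

*Proof.* After shifting the curving we may assume $\rho=0$. The curvature $H$ then satisfies $\Delta H=0$, so $H=0$ by Lemma 5(1). By (G3) the gerbe has a class $x\in\mathrm{Hom}(H_2(G),U(1))$, and $\mathcal M$ gives $x_{12}=x_1x_2$.

Let $\pi=\pi_1(G)$. Since $\pi_2(G)=0$, Hopf's theorem gives $H_2(G)=H_2(\pi)=\Lambda^2\pi$. So $H_2(G)$ is generated by tori $(s,t)\mapsto\sigma(s)\tau(t)$. The classes $x_1$ and $x_2$ are trivial on the torus $\sigma\times\tau$ in $G^2$, so $x=1$. We may therefore assume $\mathcal G=\mathcal I_0$.

Now $\mathcal M$ is a flat bundle over $G^2$. Its holonomy is a homomorphism $\mu:\pi\times\pi\to U(1)$, and $\alpha$ gives
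$$\mu(u,v)\,\mu(uv,w)=\mu(v,w)\,\mu(u,vw).$$
Setting $v=w=1$, and then $u=v=1$, shows that $\mu=1$. So we may assume that $\mathcal M$ is trivial. Then $\alpha$ is a constant, and the pentagon axiom reads $\alpha^3=\alpha^2$. ∎

## 7. A gerbe of the given level

We use the familiar path gerbe [BCSS, W12], which also underlies Waldorf's regression. Normalization lets us write down all of its connection data.

**Proposition 8.** *If $(\mathcal L,*)$ has a normalized admissible connection $\nu$ of level $b$, then there is a multiplicative gerbe with connection whose 2-form is $\rho_b$.*

*Proof.* By (1) and (6), $\Delta\,\mathrm{curv}\,\nu=dT\rho_b=-\Delta TH_b$. Lemma 5(1) gives $\mathrm{curv}\,\nu=-TH_b$.

All paths in this proof start at $1$. Put $B=T_PH_b$ and $k=T_P\rho_b$. Write $\nu(p)$ for the pullback of $\nu$ along a family $p$. Then (1) and (6) give
$$\mathrm{curv}\,\mathcal L(\gamma,\delta)=B(\delta)-B(\gamma),\qquad dk=\mathrm{ev}_1^*\rho_b-\Delta B,\qquad\Delta k=0.\tag{11}$$
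For $p_i\in\mathcal L(\gamma_i,\delta_i)$, the equation $\varepsilon_\nu=T\rho_b$ becomes
$$\nu(p_1)+\nu(p_2)+k(\delta_1,\delta_2)=\nu(p_1p_2)+k(\gamma_1,\gamma_2).\tag{12}$$

*The gerbe.* Cover $G$ by countably many coordinate balls. On each, choose a smooth family of paths from $1$ to the points of the ball. Let $Y\to G$ be the disjoint union of the balls, and denote points of $Y$ by their chosen paths. By (C1) and (11), the bundle $\mathcal L(\gamma,\delta)$ over $Y^{[2]}$, the product $*$ and the curving $B$ form a gerbe $\mathcal G$ with connection.

*The multiplication.* For $\gamma_1,\gamma_2,\gamma\in Y$ with $\gamma_1(1)\gamma_2(1)=\gamma(1)$, put
$$\mathcal M_{\gamma_1,\gamma_2;\gamma}=\mathcal L(\gamma_1\gamma_2,\gamma),\quad\text{with connection }\nu+k(\gamma_1,\gamma_2).$$
Let $\mathcal G_1\otimes\mathcal G_2$ act on the left by $(p_1p_2)*q$, and let $\mathcal G_{12}$ act on the right by $q*p$. These are commuting actions by (3) and associativity. They preserve connections by (12) and (C1). By (11), the curvature of $\mathcal M$ is
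$$B(\gamma)+\rho_b-B(\gamma_1)-B(\gamma_2).$$
So $\mathcal M$ is an isomorphism $\mathcal G_1\otimes\mathcal G_2\to\mathcal G_{12}\otimes\mathcal I_{\rho_b}$.

*The associator.* An element of $\mathcal M_{12,3}\circ(\mathcal M_{1,2}\otimes\mathrm{id})$ is represented by
$$q\otimes p\otimes q'\in\mathcal L(\gamma_1\gamma_2,\delta)\otimes\mathcal L(\gamma_3,\delta')\otimes\mathcal L(\delta\delta',\gamma).$$
Send it to $(qp)*q'\in\mathcal L(\gamma_1\gamma_2\gamma_3,\gamma)$. By (3), this map is balanced and is an isomorphism of bimodules. By (12), it carries the connection to $\nu+k_{1,2}+k_{12,3}$.

In the same way, $\mathcal M_{1,23}\circ(\mathrm{id}\otimes\mathcal M_{2,3})$ is identified with the same bimodule, with connection $\nu+k_{2,3}+k_{1,23}$. The two connections agree because $\Delta k=0$. This defines $\alpha$.

By (G2), the two sides of the pentagon differ by a constant, since $G^4$ is connected. One side contains $\alpha$ three times and the other twice. Multiplying $\alpha$ by a constant therefore makes them equal, as in [W10, Example 1.5]. ∎

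**Corollary 9.** *Parts 1 and 2 of the Theorem hold.*

*Proof.* By Proposition 2, transgression is a homomorphism $M^\nabla(G)\to E(G)$.

Given a thin fusion extension, normalize its connection and let $\mathcal G$ be the gerbe of Proposition 8. By (5), the connection on $\mathcal L_{\mathcal G}$ is normalized and has the same level. By Proposition 6, the two extensions are isomorphic. This proves part 1.

The kernel of transgression consists of the gerbes of level $0$, by Proposition 6. By Proposition 7 these are exactly the $\mathcal I_\omega$. This proves part 2. ∎

## 8. Forgetting the connection

**Lemma 10.** *The levels of the connections on the trivial multiplicative gerbe are exactly the elements of $N(G)$.*

*Proof.* Given such a connection, use (G1) to put a connection on a multiplicative trivialization, and transport the structure along it. The gerbe becomes $\mathcal I_\omega$, the bundle $\mathcal M$ becomes trivial with some connection $\psi\in\Omega^1(G^2)$, and $\alpha$ becomes the identity. The conditions on these data are
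$$\Delta\psi=0,\qquad\rho=\Delta\omega+d\psi.$$
So we need the levels of the forms $d\psi$ with $\Delta\psi=0$. Adding a form $\Delta a$ to $\psi$ does not change this level.

Define $a\in\Omega^1(G)$ by $a_g(gX)=\psi_{(g,1)}(0,X)$. Evaluating $\Delta\psi=0$ at $(g,h,1)$ on $(0,0,X)$ shows that $\psi+\Delta a$ vanishes on vectors tangent to the second factor. So we may assume $\psi=\langle c(g_1,g_2),\theta_1\rangle$ for a smooth map $c:G^2\to\mathfrak g^*$.

Comparing the coefficients of $\theta_2$ and $\theta_1$, the equation $\Delta\psi=0$ says exactly that $c$ depends only on its second argument and satisfies $c(gh)=c(g)+\mathrm{Ad}_g^*c(h)$. By Lemma 5(2), the level of $d\psi$ is $X\mapsto-\langle\dot c(X),X\rangle$. ∎

**Proof of part 3.** Forgetting the connection is a surjective homomorphism $M^\nabla(G)\to M(G)$ that kills every $\mathcal I_\omega$. By part 2 it induces a surjection $E(G)\to M(G)$. By Proposition 6 and Lemma 10, the level identifies its kernel with $N(G)$.

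If $N(G)=0$, this surjection is an isomorphism whose inverse is transgression, which is (A2). Otherwise the trivial multiplicative gerbe has connections with non-isomorphic transgressions, and (A2) fails. ∎

**Proof of part 4.** Let $c$ be as in the definition of $N(G)$. If $G$ is compact, integrate $c(gh)=c(g)+\mathrm{Ad}_g^*c(h)$ over $h$. This gives $c(g)=\xi-\mathrm{Ad}_g^*\xi$ with $\xi=\int_Gc$. So $\dot c(X)=-\mathrm{ad}_X^*\xi$.

If $G$ is semisimple, the Lie algebra cocycle $\dot c$ has the same form by Whitehead's first lemma. In both cases
$$\langle\dot c(X),X\rangle=\langle\xi,[X,X]\rangle=0,$$
so $N(G)=0$. For compact $G$, part 3 and (K) now give $E(G)\cong M(G)\cong H^4(BG;\mathbb Z)$. ∎

For $G=\mathbb R$, the maps $c(x)=ax$ show that every quadratic form lies in $N(\mathbb R)$. Hence $E(\mathbb R)\cong\mathbb R$ and $M(\mathbb R)=0$. The two groups in (A2) are then not even abstractly isomorphic.

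Finally, Waldorf remarks in [W17, §4] that he knows no conditions guaranteeing a contractible path splitting, as required in (C6). The other axioms already guarantee one.

**Corollary 11.** *Conditions (C1)–(C4) imply (C5) and (C6).*

*Proof.* Sections 4–7 used only admissibility. So, after a shift, any admissible connection is isomorphic to a transgressed one. The latter satisfies (C5) and (C6) by Proposition 2, and shifting back preserves both conditions. ∎
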